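\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\R^{n\times n}_{\mathrm{sym}}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hL}{\mathring L}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Non-Newtonian fluids under singular forcing]{A short proof of well-posedness for some non-Newtonian fluids under singular forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
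Bul\'i\v{c}ek, Burczak and Schwarzacher proved existence, optimal regularity and uniqueness for steady Stokes systems with a monotone, asymptotically linear stress and forcing in $L^q_\omega$, for all $q\in(1,\infty)$ and all Muckenhoupt weights $\omega\in A_q$. We give a short proof of their theorem that needs no Lipschitz truncation, no biting lemma and no div--curl lemma. On the sets where the maximal function of the forcing is bounded, the gradients of approximate solutions are bounded in every $L^r$, $r<\infty$. One linear Stokes problem then yields a test function for Minty's argument on these sets. The only regularity result that we quote is the classical unweighted $L^r$ theory of the linear Stokes system.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain of class $C^1$. Given $f:\Omega\to\R^{n\times n}$, we look for a velocity $v$ and a pressure $\pi$ such that
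\begin{equation}\label{eq:sys}
\begin{aligned}
-\divv\Scal(x,\eps(v))+\nabla\pi&=-\divv f&&\text{in }\Omega,\\
\divv v&=0&&\text{in }\Omega,\\
v&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Here $\eps(v)$ is the symmetric part of $\nabla v$. The stress $\Scal$ is monotone and becomes Newtonian at large shear rates. An example is the Carreau law $\Scal(x,\xi)=\bigl(\mu+(1+|\xi|^2)^{(p-2)/2}\bigr)\xi$ with $\mu>0$ and $1<p<2$.

If $f\in L^2(\Omega)$, the theory of monotone operators solves \eqref{eq:sys}. For rougher $f$ the energy may be infinite and the system cannot be tested with its solution. The main difficulty is then to pass to a weak limit in $\Scal$. The purpose of this paper is to show that this can be done by elementary means.

\subsection{Context and main novelties}
The theory of \eqref{eq:sys} for the full range of exponents and weights is due to Bul\'i\v{c}ek, Burczak \& Schwarzacher \cite{BBS}. It builds on the work of Bul\'i\v{c}ek, Diening \& Schwarzacher \cite{BDS} on elliptic systems. Both papers truncate $f$ and bound the approximate solutions in an $L^2$ space whose weight is a negative power of $1+Mf$, where $M$ is the maximal operator.

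In \cite{BBS} the limit is then identified by a solenoidal, weighted, biting div--curl lemma. Its proof combines a weighted solenoidal Lipschitz truncation, Chacon's biting lemma, two auxiliary Stokes problems and Bogovski\u{\i} corrections. It also calls on the weighted div--curl lemma of \cite{BDS}, which extends a result of Conti, Dolzmann \& M\"uller \cite{CDM} and needs a Lipschitz truncation of its own. The later works known to us follow the scheme of \cite{BBS,BDS}. See M\^indril\u{a} \& Schwarzacher \cite{MS} for flows with convection, and Ot\'arola \& Salgado \cite{OS} and Mengesha, Ot\'arola \& Salgado \cite{MOS} for convex polytopes.

Our proof differs in two places.
\begin{itemize}
\item[(i)] \emph{Existence.} We use the weighted estimate with all large exponents, rather than with the exponent $2$. It shows that on $E=\{Mf\le j\}$ the approximate gradients are bounded in every $L^r$, $r<\infty$. After multiplication by $\chi_E$ they can therefore be paired with the stress without any weight. Theorem~\ref{thm:test}, proved in a few lines, turns these products into test functions. It replaces all the tools listed above.
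\item[(ii)] \emph{Regularity and uniqueness.} Both follow from one Neumann series, Lemma~\ref{lem:abs}, so weights need not be truncated or extrapolated. The weighted linear estimate is deduced from the unweighted one by a cut-off and a level set argument. This avoids the weighted half-space theory, the flattening and the compactness argument of \cite{BBS}.
\end{itemize}

From \cite{BBS,BDS} we keep the truncation of $f$, the use of negative powers of $1+Mf$ as weights, the comparison with the linear system, the elementary Lemma~\ref{lem:alg}, and the idea that the difference of two solutions has finite energy. The level set argument is that of Caffarelli \& Peral \cite{CP} and Shen \cite{Shen}, in the weighted form of Auscher \& Martell \cite{AM}. For weighted estimates for more general linear Stokes systems, see Byun \& So \cite{ByS} and Dong \& Kim \cite{DK}. Gaining integrability from a Neumann series that converges in two spaces is a familiar device for the Beltrami equation, see \cite{AIM}.

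\subsection{Main result}
The hypotheses are those of \cite{BBS}. We write them for symmetric matrices; the coercivity condition as formulated there forces $\Scal$ to have symmetric values.

\begin{assumption}\label{ass:A}
The map $\Scal:\Omega\times\Sym\to\Sym$ is Carath\'eodory. There are $c_0,c_1,c_2,\mu>0$ such that for a.e.\ $x$ and all $\xi,\zeta\in\Sym$
\begin{gather*}
\Scal(x,\xi)\cdot\xi\ge c_0|\xi|^2-c_2,\qquad |\Scal(x,\xi)|\le c_1|\xi|+c_2,\\
(\Scal(x,\xi)-\Scal(x,\zeta))\cdot(\xi-\zeta)\ge0,
\end{gather*}
and $|\Scal(x,\xi)-\mu\xi|/|\xi|\to0$ as $|\xi|\to\infty$, uniformly in $x$.
\end{assumption}

The second hypothesis is needed only for uniqueness.

\begin{assumption}\label{ass:B}
The monotonicity inequality is strict for $\xi\ne\zeta$. Moreover, $\Scal(x,\cdot)$ is differentiable for large $|\xi|$, and $\partial_\xi\Scal(x,\xi)\to\mu\,\mathrm{Id}$ as $|\xi|\to\infty$, uniformly in $x$.
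\end{assumption}

We prove the following result, which is \cite[Theorem~1.5]{BBS}. Its case $\omega\equiv1$ is \cite[Theorem~1.4]{BBS}. The notation is explained in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:A} hold, and let $1<q<\infty$, $\omega\in A_q$ and $f\in L^q_\omega(\Omega)$.
\begin{itemize}
\item[(a)] System \eqref{eq:sys} has a solution $(v,\pi)\in W^{1,q}_{0,\omega}(\Omega)\times\hL^q_\omega(\Omega)$.
\item[(b)] Every solution that lies in $W^{1,s}_{0,\tilde\omega}(\Omega)\times\hL^s_{\tilde\omega}(\Omega)$ for some $s\in(1,\infty)$ and $\tilde\omega\in A_s$ satisfies
\begin{equation}\label{eq:est}
\norm{\nabla v}_{L^q_\omega(\Omega)}+\norm{\pi}_{L^q_\omega(\Omega)}\le C\,\norm{1+|f|}_{L^q_\omega(\Omega)}.
\end{equation}
Here $C$ depends only on $q$, $A_q(\omega)$, $\Omega$, and the constants and the rate of convergence in Assumption~\ref{ass:A}.
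\item[(c)] If Assumption~\ref{ass:B} holds as well, then any two solutions as in {\rm(b)} coincide.
\end{itemize}
\end{theorem}

\begin{rem}[The form of the estimate]
In \cite{BBS} the right-hand side is written as $C(1+\norm f_{L^q_\omega})$. This follows from \eqref{eq:est} on multiplying $C$ by $\max\{1,\omega(\Omega)^{1/q}\}$. Such a dependence on the size of $\omega$ is unavoidable. Indeed, if $\phi\ne0$ is a solenoidal test function and $\Scal(x,\xi)=\xi-\eps(\phi)(x)$, then $(\phi,0)$ solves \eqref{eq:sys} with $f=0$, and $\omega$ may be an arbitrarily large constant.
\end{rem}

\subsection{Main technical result}
The product of a gradient and the indicator of a measurable set is in general far from being a gradient. Along a weakly null sequence, however, the defect disappears.

\begin{theorem}[Solenoidal test functions for measurable sets]\label{thm:test}
Let $1<s<\infty$ and $z^k\weakto0$ in $W^{1,s}_{0,\divv}(\Omega)$. Let $E\subset\Omega$ be measurable, and suppose that $(\nabla z^k)$ is bounded in $L^r(E)$ for every $r\in(1,\infty)$. Then there are functions $w^k$ such that, for every $r\in(1,\infty)$,
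\[
w^k\in W^{1,r}_{0,\divv}(\Omega)\qquad\text{and}\qquad \nabla w^k-\chi_E\nabla z^k\to0\quad\text{strongly in }L^r(\Omega).
\]
\end{theorem}

Test functions for very weak solutions were built by projection in Iwaniec \& Sbordone \cite{IS}, and truncated sequences are projected in Fonseca \& M\"uller \cite{FM}. The mechanism behind Theorem~\ref{thm:test} is that of Tartar's first commutation lemma \cite{Tar}, which was combined with interpolation by Antoni\'c \& Mitrovi\'c \cite{AnM}. What matters here is that the multiplier may be an indicator, and that high integrability is required on $E$ alone.

\subsection{Further research}
Our argument does not reprove the div--curl lemmas of \cite{BBS,BDS}. It bypasses them, using weighted estimates above the duality exponent. It would be interesting to know whether it can be adapted to the degenerate power-law fluids of \cite{MS}, where the weighted estimate is obtained at the duality exponent itself.

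\section{Preliminaries}\label{sec:pre}

\subsection{Structure of the paper}
In this section we fix notation and state the results that we quote. Section~\ref{sec:reg} contains the proof of \eqref{eq:est}, and Section~\ref{sec:tech} that of Theorem~\ref{thm:test}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:main}.

\subsection{Basic notation and definitions}
Functions on $\Omega$ are extended by zero. Function spaces are taken over $\Omega$ unless another set is shown, and $\norm{\cdot}_r$ is the norm of $L^r(\Omega)$. For a weight $\omega$ we put $\omega(E)=\int_E\omega$ and $\norm g^q_{L^q_\omega}=\int_\Omega|g|^q\omega$. The space $W^{1,q}_{0,\omega}$ consists of all $v\in W^{1,1}_0$ with $v,\nabla v\in L^q_\omega$. The subscript $\divv$ selects divergence-free fields. We write $\langle p\rangle$ for the mean of $p$ over $\Omega$, and a circle over $L$ imposes $\langle p\rangle=0$.

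Cubes $Q$ have sides parallel to the axes, and $tQ$ is the concentric dilate. The maximal function is $Mg(x)=\sup_{Q\ni x}\fint_Q|g|$.

\begin{definition}
A pair $(v,\pi)\in W^{1,1}_{0,\divv}\times\hL^1$ is a \emph{solution} of \eqref{eq:sys} if
\[
\int_\Omega\Scal(x,\eps(v))\cdot\nabla\varphi-\pi\divv\varphi=\int_\Omega f\cdot\nabla\varphi\qquad\text{for all }\varphi\in C^\infty_c(\Omega;\R^n).
\]
\end{definition}

Multiplying $\Scal$, $\pi$ and $f$ by $2/\mu$, we assume from now on that $\mu=2$. We set
\[
\Rcal(x,\xi)=\Scal(x,\xi)-2\xi .
\]

\subsection{An algebraic lemma}
\begin{lemma}\label{lem:alg}
Under Assumption~\ref{ass:A}, for every $\delta>0$ there is $\kappa(\delta)>0$ such that, for a.e.\ $x$ and all $\xi$,
\begin{equation}\label{eq:algA}
|\Rcal(x,\xi)|\le\delta|\xi|+\kappa(\delta).
\end{equation}
If Assumption~\ref{ass:B} holds too, then $\kappa(\delta)$ can be chosen so that, for all $\xi,\zeta$,
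\begin{equation}\label{eq:algB}
|\Rcal(x,\xi)-\Rcal(x,\zeta)|\le\delta|\xi-\zeta|+\kappa(\delta).
\end{equation}
\end{lemma}

\begin{proof}
Choose $N$ so that for $|\xi|\ge N$ we have $|\Rcal|\le\delta|\xi|$ and, in the second case, $|\partial_\xi\Rcal|\le\delta$. On the ball $\{|\xi|\le N\}$ we have $|\Rcal|\le(c_1+2)N+c_2=:\kappa(\delta)/2$. This gives \eqref{eq:algA}. The segment $[\xi,\zeta]$ meets the ball in at most one subsegment, between whose endpoints $\Rcal$ changes by at most $\kappa(\delta)$. On the remaining pieces $\Rcal$ is $\delta$-Lipschitz. This gives \eqref{eq:algB}.
\end{proof}

\subsection{Muckenhoupt weights}
For $1<q<\infty$, a weight $\omega$ on $\R^n$ belongs to $A_q$ if
\[
A_q(\omega):=\sup_Q\Bigl(\fint_Q\omega\Bigr)\Bigl(\fint_Q\omega^{-1/(q-1)}\Bigr)^{q-1}<\infty .
\]
Balls in place of cubes give a comparable quantity. We use four textbook facts, see \cite[Chapter~7]{Duo}. In the first three, $\omega\in A_q$, and all constants and exponents are controlled by $n$, $q$ and $A_q(\omega)$.
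\begin{itemize}
\item[(W1)] $M$ is bounded on $L^q_\omega(\R^n)$.
\item[(W2)] $\omega\in A_{q/a}$ for some $a\in(1,q)$. By H\"older's inequality, it follows that $L^q_\omega(\Omega)$ embeds continuously in $L^a(\Omega)$; the norm of this embedding will play no role.
\item[(W3)] $\omega$ is locally integrable to a power larger than $1$, and there is $\theta\in(0,1)$ such that $\omega(E)\le C(|E|/|Q|)^\theta\omega(Q)$ for all cubes $Q$ and measurable $E\subset Q$.
\item[(W4)] If $g\in L^1(\R^n)$ and $1<s<r<\infty$, then $(1+Mg)^{s-r}\in A_r$.
\end{itemize}
Fact (W4) is the theorem of Coifman \& Rochberg \cite{CR} that $(1+Mg)^\alpha\in A_1$ for $0<\alpha<1$. One takes $\alpha=\frac{r-s}{r-1}$ and uses that the power $1-r$ of an $A_1$ weight lies in $A_r$.

\subsection{The unweighted Stokes problem}
We rely on the classical $L^r$ theory in bounded $C^1$ domains, see Galdi, Simader \& Sohr \cite{GSS}.

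\begin{theorem}\label{thm:stokes}
Let $1<r<\infty$, $\Phi\in W^{-1,r}=(W^{1,r'}_0)^*$ and $d\in\hL^r$. There is exactly one pair $(w,p)\in W^{1,r}_0\times\hL^r$ with $-\Delta w+\nabla p=\Phi$ and $\divv w=d$. It satisfies
\begin{equation}\label{eq:stokes}
\norm{\nabla w}_r+\norm p_r\le C(r,\Omega)\bigl(\norm\Phi_{W^{-1,r}}+\norm d_r\bigr).
\end{equation}
\end{theorem}

For $\Phi=-\divv F$ and $d=0$ we write
\[
TF:=(\nabla w,p).
\]
The linear operator $T$ is bounded on every $L^r$, $1<r<\infty$, and by uniqueness it does not depend on $r$. Since $2\divv\eps(v)=\Delta v$ for solenoidal $v$, every solution $(v,\pi)\in W^{1,s}_0\times\hL^s$ of \eqref{eq:sys} with $f\in L^s$, $s>1$, satisfies
\begin{equation}\label{eq:fix}
(\nabla v,\pi)=T\bigl(f-\Rcal(\cdot,\eps(v))\bigr).
\end{equation}

\section{Regularity estimate}\label{sec:reg}

In this section we prove the following.

\begin{theorem}\label{thm:reg}
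Let Assumption~\ref{ass:A} hold, and let $1<q<\infty$, $\omega\in A_q$ and $f\in L^q_\omega$. If $(v,\pi)\in W^{1,s}_0\times\hL^s$ solves \eqref{eq:sys} for some $s>1$, then $(v,\pi)\in W^{1,q}_{0,\omega}\times\hL^q_\omega$ and \eqref{eq:est} holds.
\end{theorem}

\subsection{Weighted theory for the linear system}
We first localize \eqref{eq:stokes}.

\begin{lemma}\label{lem:loc}
Let $1<a<b<\infty$, let $Q\subset\R^n$ be a cube, and let $F\in L^\infty(\Omega)$ vanish on $3^nQ$. Then
\[
\Bigl(\fint_Q|TF|^b\Bigr)^{1/b}\le C(a,b,\Omega)\Bigl(\fint_{3^nQ}|TF|^a\Bigr)^{1/a}.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the side of $Q$ and $\gamma=n/a-n/b$. It suffices to show that
\begin{equation}\label{eq:step}
\norm{TF}_{L^b(Q)}\le CX,\qquad X:=\ell^{-\gamma}\norm{TF}_{L^a(3Q)},
\end{equation}
whenever $\gamma\le1$ and $F=0$ on $3Q$. Indeed, one then divides $[1/b,1/a]$ into $n$ equal parts and applies \eqref{eq:step} on $Q,3Q,\dots,3^{n-1}Q$. We may assume $\ell\le\diam\Omega$, since otherwise either $Q$ misses $\Omega$ or $F=0$.

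For $\varphi\in W^{1,1}_0(\Omega)$ put $\bar\varphi=\varphi-\fint_{2Q}\varphi$ if $2Q\subset\Omega$, and $\bar\varphi=\varphi$ otherwise. In the second case $\varphi$ vanishes on $3Q\setminus\Omega$, and $|3Q\setminus\Omega|\ge c(\Omega)|Q|$ because $\Omega$ is Lipschitz. In both cases the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{eq:SP}
\begin{aligned}
\norm{\bar\varphi}_{L^b(2Q)}&\le C\ell^{1-\gamma}\norm{\nabla\varphi}_{L^a(3Q)},\\
\norm{\bar\varphi}_{L^{a'}(2Q)}&\le C\ell^{1-\gamma}\norm{\nabla\varphi}_{L^{b'}(3Q)}.
\end{aligned}
\end{equation}

Let $(\nabla w,p)=TF$, which lies in $L^b$ as $F$ is bounded. Take $\eta\in C_c^\infty(2Q)$ with $0\le\eta\le1$, $\eta=1$ on $Q$ and $|\nabla\eta|\le C/\ell$. For $\varphi\in C_c^\infty(\Omega;\R^n)$, test the equation for $(w,p)$ with $\eta\bar\varphi\in C_c^\infty(\Omega;\R^n)$. Since $F=0$ on $2Q$, we obtain
\[
\int_\Omega\bigl(\nabla(\eta\bar w)-\eta p\,\mathrm{Id}\bigr)\cdot\nabla\varphi
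=\int_\Omega(\bar w\otimes\nabla\eta)\cdot\nabla\varphi-\int_\Omega(\nabla w-p\,\mathrm{Id})\cdot(\bar\varphi\otimes\nabla\eta).
\]
By \eqref{eq:SP}, the right-hand side is at most $CX\norm{\nabla\varphi}_{b'}$ in modulus, and
$\norm{\divv(\eta\bar w)}_b=\norm{\bar w\cdot\nabla\eta}_b\le CX$. As $\eta\bar w\in W^{1,b}_0$, estimate \eqref{eq:stokes} yields
\[
\norm{\nabla(\eta\bar w)}_b+\norm{\eta p-\langle\eta p\rangle}_b\le CX .
\]
Finally, $|\langle\eta p\rangle|\le C\ell^{n-n/a}\norm p_{L^a(2Q)}\le C\ell^{n-n/b}X\le CX$. This proves \eqref{eq:step}.
\end{proof}

\begin{lemma}\label{lem:CZ}
If $1<q<\infty$ and $\omega\in A_q$, then $\norm{TF}_{L^q_\omega}\le C_T\norm F_{L^q_\omega}$ for all $F\in L^q_\omega$, with $C_T=C_T(q,A_q(\omega),\Omega)$.
\end{lemma}

\begin{proof}
Take $a$ from (W2) and $\theta$ from (W3). Put $t=q/a$ and fix $m>t/\theta$. We may assume that $F$ is bounded; the general case follows by truncation, the continuity of $T$ on $L^a$ and Fatou's lemma. Let $G=|TF|^a$ and $H=|F|^a$. Then $G$ lies in every $L^r$, $r<\infty$, so $\int G^t\omega<\infty$ by (W3).

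Let $\lambda>0$ and $K\ge1$. The bounded open set $\{MG>\lambda\}$ contains almost all of $\{G>K\lambda\}$, and it is the disjoint union of the maximal dyadic cubes contained in it. Let $Q$ be one of these cubes. Its parent contains a point where $MG\le\lambda$, so $\fint_{3^nQ}G\le\lambda$.

Suppose that $Q$ is not contained in $\{MH>K^{1-m}\lambda\}$. Split $F=F_1+F_2$ with $F_1=F\chi_{3^nQ}$. The boundedness of $T$ on $L^a$ and Lemma~\ref{lem:loc} give
\begin{gather*}
\int|TF_1|^a\le C\int_{3^nQ}H\le CK^{1-m}\lambda|Q|,\\
\Bigl(\fint_Q|TF_2|^{am}\Bigr)^{1/m}\le C\fint_{3^nQ}\bigl(G+|TF_1|^a\bigr)\le C\lambda .
\end{gather*}
By Chebyshev's inequality, $|Q\cap\{G>K\lambda\}|\le CK^{-m}|Q|$. Applying (W3) and summing over all the cubes, we get
\[
\omega(\{G>K\lambda\})\le CK^{-m\theta}\,\omega(\{MG>\lambda\})+\omega(\{MH>K^{1-m}\lambda\}).
\]
Multiply by $tK^t\lambda^{t-1}$, integrate over $\lambda>0$, and use (W1) for $\omega\in A_t$. The result is
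\[
\int G^t\omega\le CK^{t-m\theta}\int G^t\omega+CK^{mt}\int H^t\omega,
\]
with $C$ independent of $K$. Since $t<m\theta$, the first term on the right is absorbed for large $K$.
\end{proof}

\subsection{An absorption lemma}
The next lemma justifies absorption in $L^q_\omega$ when the norm to be absorbed is not yet known to be finite.

\begin{lemma}\label{lem:abs}
Let $1<q,s<\infty$, $\omega\in A_q$, $0\le g\in L^q_\omega$ and $F\in L^s$. Suppose that for every $\delta>0$ there is a number $\kappa(\delta)>0$ with
\begin{equation}\label{eq:sub}
|F|\le\delta|TF|+g+\kappa(\delta)\qquad\text{a.e.\ in }\Omega.
\end{equation}
Then $F\in L^q_\omega$, and $\norm{TF}_{L^q_\omega}\le2C_T\norm{g+\kappa(\delta_0)}_{L^q_\omega}$ with $\delta_0=1/(2C_T)$.
\end{lemma}

\begin{proof}
Decreasing $s$, we may assume by (W2) that $L^q_\omega$ embeds in $L^s$. Fix $\delta$ so small that $\delta T$ has norm at most $1/2$ on both spaces. By \eqref{eq:sub} we can write $F=(\delta|TF|+g+\kappa(\delta))\Theta$ with a measurable matrix field $|\Theta|\le1$. Write also $|TF|=e\cdot TF$ with $e$ measurable and $|e|\le1$. Then
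\[
F=\mathcal LF+F_0,\qquad\text{where}\quad \mathcal LG:=\delta\,(e\cdot TG)\,\Theta,\quad F_0:=(g+\kappa(\delta))\Theta\in L^q_\omega .
\]
The linear operator $\mathcal L$ has norm at most $1/2$ on $L^s$, so $F=\sum_{i\ge0}\mathcal L^iF_0$. It has norm at most $1/2$ on $L^q_\omega$ as well, so the series converges there, and $F\in L^q_\omega$. Now Lemma~\ref{lem:CZ} and \eqref{eq:sub} with $\delta_0$ give
\[
\norm{TF}_{L^q_\omega}\le\tfrac12\norm{TF}_{L^q_\omega}+C_T\norm{g+\kappa(\delta_0)}_{L^q_\omega}<\infty. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}
Decreasing $s$, we may assume $f\in L^s$. Put $F=f-\Rcal(\cdot,\eps(v))\in L^s$. Then $TF=(\nabla v,\pi)$ by \eqref{eq:fix}, so \eqref{eq:algA} gives \eqref{eq:sub} with $g=|f|$. Lemma~\ref{lem:abs} yields \eqref{eq:est}. Since $v$ has zero trace, for a.e.\ $x\in\Omega$
\[
|v(x)|\le C\int_\Omega\frac{|\nabla v(y)|}{|x-y|^{n-1}}\,dy\le C\diam(\Omega)\,M(\nabla v)(x).
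\]
Hence $v\in L^q_\omega$ by (W1). \qed

\section{Proof of the technical result}\label{sec:tech}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Define $w^k$ and the error $\rho^k$ by
\[
(\nabla w^k,p^k)=T(\chi_E\nabla z^k),\qquad \rho^k=\nabla w^k-\chi_E\nabla z^k .
\]
By Theorem~\ref{thm:stokes}, for every $r\in(1,\infty)$ we have $w^k\in W^{1,r}_{0,\divv}$, and $(\rho^k)$ is bounded in $L^r$. By interpolation it is thus enough to show that $\rho^k\to0$ in $L^a$ for one $a\in(1,s)$. Define $t<\infty$ by $1/a=1/s+1/t$.

Let $\eta\in C_c^\infty(\Omega)$ and
\[
F^k=\chi_E\nabla z^k-\nabla(\eta z^k)=(\chi_E-\eta)\nabla z^k-z^k\otimes\nabla\eta .
\]
The pair $(w^k-\eta z^k,p^k)$ solves the Stokes problem with $\Phi=-\divv F^k$ and $d=-z^k\cdot\nabla\eta$. Moreover, $\rho^k=\nabla(w^k-\eta z^k)-F^k$. Hence \eqref{eq:stokes} and H\"older's inequality give
\[
\norm{\rho^k}_a\le C\norm{\chi_E-\eta}_t\norm{\nabla z^k}_s+C\norm{\nabla\eta}_\infty\norm{z^k}_a,
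\]
with $C$ independent of $k$ and $\eta$. By Rellich's theorem $z^k\to0$ in $L^a$. Therefore $\limsup_k\norm{\rho^k}_a\le C\norm{\chi_E-\eta}_t$, and the right-hand side can be made arbitrarily small because $C_c^\infty(\Omega)$ is dense in $L^t$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

By (W2), a solution as in Theorem~\ref{thm:main}(b) lies in $W^{1,a}_0\times\hL^a$ for some $a>1$. So part (b) follows from Theorem~\ref{thm:reg}. It remains to prove (a) and (c). Using (W2) again, fix $s\in(1,2)$ with $f\in L^s$.

\subsection{Existence. Step 1. Approximation}
Let $f^k=f\chi_{\{|f|\le k\}}$. The Browder--Minty theorem states that a continuous, monotone and coercive map from a separable reflexive Banach space to its dual is onto. By Assumption~\ref{ass:A} and the identity $2\norm{\eps(u)}_2^2=\norm{\nabla u}_2^2$ on $W^{1,2}_{0,\divv}$, it applies to $u\mapsto-\divv\Scal(\cdot,\eps(u))$ on this space. We obtain $v^k\in W^{1,2}_{0,\divv}$ such that $S^k:=\Scal(\cdot,\eps(v^k))$ satisfies
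\begin{equation}\label{eq:app}
\int_\Omega(S^k-f^k)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in W^{1,2}_{0,\divv}.
\end{equation}
Let $(\nabla u,\pi^k)=T(f^k-S^k)$. Testing with $u$ and using \eqref{eq:app} shows that $u=0$. Thus $(v^k,\pi^k)$ solves \eqref{eq:sys} with forcing $f^k$.

\subsection{Existence. Step 2. Uniform bounds and weak limits}
Theorem~\ref{thm:reg}, with exponent $s$ and weight $1$, bounds $\nabla v^k$, $\pi^k$ and hence $S^k$ in $L^s$. Along a subsequence,
\[
v^k\weakto v\ \text{ in }W^{1,s}_{0,\divv},\qquad \pi^k\weakto\pi\ \text{ in }\hL^s,\qquad S^k\weakto\overline S\ \text{ in }L^s,
\]
and $-\divv\overline S+\nabla\pi=-\divv f$ in the sense of distributions.

Now let $2\le r<\infty$. By (W4), Theorem~\ref{thm:reg} also applies with exponent $r$ and weight $(1+Mf)^{s-r}$. Since $|f^k|\le|f|\le Mf$ a.e., it gives
\begin{equation}\label{eq:high}
\int_\Omega\frac{|\nabla v^k|^r}{(1+Mf)^{r-s}}\le C\int_\Omega\frac{(1+|f|)^r}{(1+Mf)^{r-s}}\le C\int_\Omega(1+|f|)^s,
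\end{equation}
with $C$ independent of $k$.

\subsection{Existence. Step 3. Identification of the stress}
Fix $j\in\mathbb N$ and let $E=\Omega\cap\{Mf\le j\}$. By \eqref{eq:high}, the sequences $(\nabla v^k)$ and $(S^k)$ are bounded in $L^r(E)$ for every $r\in(1,\infty)$. They therefore converge weakly to $\nabla v$ and $\overline S$ in each of these spaces.

Apply Theorem~\ref{thm:test} to $z^k=v^k-v$, and take $\varphi=w^k$ in \eqref{eq:app}. This gives
\[
\int_E(S^k-f^k)\cdot\nabla z^k=\int_\Omega(S^k-f^k)\cdot(\chi_E\nabla z^k-\nabla w^k)\to0,
\]
because the first factor is bounded in $L^s$ and the second tends to zero in $L^{s'}$. For $k\ge j$ we have $f^k=f$ and $|f|\le j$ a.e.\ on $E$, so $\int_Ef^k\cdot\nabla z^k\to0$. As $S^k$ is symmetric, we conclude that
\begin{equation}\label{eq:key}
\int_ES^k\cdot\bigl(\eps(v^k)-\eps(v)\bigr)\to0 .
\end{equation}

The rest is Minty's argument in $L^2(E)$. For $B\in L^2(E;\Sym)$, monotonicity, \eqref{eq:key} and the weak convergences give
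\[
0\le\lim_{k\to\infty}\int_E\bigl(S^k-\Scal(x,B)\bigr)\cdot\bigl(\eps(v^k)-B\bigr)=\int_E\bigl(\overline S-\Scal(x,B)\bigr)\cdot\bigl(\eps(v)-B\bigr).
\]
Take $B=\eps(v)+\tau D$ with $D=\overline S-\Scal(\cdot,\eps(v))\in L^2(E;\Sym)$ and $\tau>0$. Divide by $\tau$ and let $\tau\to0$. Dominated convergence yields $\int_E|D|^2\le0$.

Since $j$ is arbitrary and $Mf<\infty$ a.e., we have $\overline S=\Scal(\cdot,\eps(v))$ a.e.\ in $\Omega$. So $(v,\pi)$ solves \eqref{eq:sys}, and by Theorem~\ref{thm:reg} it lies in $W^{1,q}_{0,\omega}\times\hL^q_\omega$. This proves (a).

\subsection{Uniqueness}
Let Assumption~\ref{ass:B} hold, and let $(v_1,\pi_1)$ and $(v_2,\pi_2)$ be solutions as in (b). After decreasing $s$, both lie in $W^{1,s}_0\times\hL^s$. Put
\[
u=v_1-v_2,\qquad F=\Rcal(\cdot,\eps(v_2))-\Rcal(\cdot,\eps(v_1))\in L^s .
\]
By \eqref{eq:fix} we have $TF=(\nabla u,\pi_1-\pi_2)$, so \eqref{eq:algB} gives \eqref{eq:sub} with $g=0$. Lemma~\ref{lem:abs}, with exponent $2$ and weight $1$, shows that $F\in L^2$. Consequently $u\in W^{1,2}_{0,\divv}$, $\pi_1-\pi_2\in L^2$ and
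\[
\Scal(\cdot,\eps(v_1))-\Scal(\cdot,\eps(v_2))=2\eps(u)-F\in L^2 .
\]
We may therefore test the difference of the two equations with $u$, and obtain
\[
\int_\Omega\bigl(\Scal(x,\eps(v_1))-\Scal(x,\eps(v_2))\bigr)\cdot\bigl(\eps(v_1)-\eps(v_2)\bigr)=0 .
\]
Strict monotonicity gives $\eps(v_1)=\eps(v_2)$ a.e. Hence $F=0$ and $TF=0$, that is, $v_1=v_2$ and $\pi_1=\pi_2$. This proves (c) and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
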